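\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\xx}{\bm x}\newcommand{\yy}{\bm y}\newcommand{\zz}{\bm z}
\newcommand{\nn}{\bm n}\newcommand{\rr}{\bm r}
\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\lp}{lp}\DeclareMathOperator{\Con}{Con}

\title{Top degree part in the $b$-conjecture beyond unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson predicts that certain polynomials $h^\tau_{\mu,\nu}(\beta)$, defined through Jack symmetric functions, count bipartite maps according to a measure of non-orientability. It is known for maps with one face. We prove, in every genus and for arbitrary vertex degrees, that the top coefficient of $h^\tau_{\mu,\nu}$ is nonnegative whenever at most two faces are not digons. This coefficient counts orientable maps with coloured faces whose interface is a single loop. We also prove nonnegativity of the top coefficient for ordinary maps with three faces, and of the next coefficient when $\tau$ is a hook. The $b$-conjecture follows for these three families up to Euler genus $3$, $2$ and $4$, respectively. The general conjecture is not settled here, and we show that no orientable model of this kind exists for four faces.
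\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bipartite maps and Jack polynomials}

A \emph{map} is a cellular embedding of a connected graph in a closed surface, which need not be orientable. A bipartite map with $n$ edges has \emph{type} $(\mu,\nu;\tau)$ if the partitions $\mu,\nu,\tau\vdash n$ record its black degrees, its white degrees and its face half-degrees. Its \emph{Euler genus} is
\[ d=n+2-\ell(\mu)-\ell(\nu)-\ell(\tau). \]
Ordinary maps correspond to the types with $\nu=(2,\dots,2)$.

Let $J_\lambda$ be the Jack symmetric function with parameter $\alpha=1+\beta$, and let $j_\lambda=\langle J_\lambda,J_\lambda\rangle_\alpha$. Goulden and Jackson \cite{GJa} considered the series
\[ Z(\xx,\yy,\zz)=\sum_\lambda\frac{J_\lambda(\xx)J_\lambda(\yy)J_\lambda(\zz)}{j_\lambda}, \qquad
\psi=\sum_{n\ge1}\sum_{\mu,\nu,\tau\vdash n}h^\tau_{\mu,\nu}(\beta)\,p_\mu(\xx)p_\nu(\yy)p_\tau(\zz), \]
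where the part of degree $n$ of $\psi$ is $n\alpha$ times that of $\log Z$. The quantity $h^\tau_{\mu,\nu}$ is symmetric in the three partitions. The number of rooted bipartite maps of type $(\mu,\nu;\tau)$ is $h^\tau_{\mu,\nu}(1)$, and $h^\tau_{\mu,\nu}(0)$ of them are orientable \cite{JV,GJb}.

\begin{conjecture}[$b$-conjecture \cite{GJa}]
One has $h^\tau_{\mu,\nu}(\beta)=\sum_M\beta^{\eta(M)}$, summed over rooted bipartite maps of type $(\mu,\nu;\tau)$, for a statistic $\eta$ with values in $\mathbb N$ that vanishes exactly on the orientable maps.
\end{conjecture}

By work of La Croix \cite{LC} and Do\l\k{e}ga--F\'eray \cite{DF} (see \cite[Lemma 4.3]{Do}), $h^\tau_{\mu,\nu}=0$ if $d<0$, and otherwise
\begin{equation}\label{eq:shape}
h^\tau_{\mu,\nu}(\beta)=\sum_{0\le i\le d/2}a_i\,\beta^{d-2i}(1+\beta)^i
\end{equation}
with rational numbers $a_i=a^\tau_{\mu,\nu;i}$. We call $a_0$ the \emph{top coefficient}. Mozgovoy \cite{Mo} proved that $h^\tau_{\mu,\nu}\in\mathbb Z[\beta]$, so only positivity is missing. He conjectures that every $a_i$ is nonnegative.

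\subsection{Main results}

Do\l\k{e}ga \cite{Do} showed that for one face the top coefficient counts orientable maps with unrestricted faces. Our first theorem extends this model.

A \emph{colouring} of a map gives each face a colour $0$, $1$ or $2$, where $0$ is allowed only on digons. Let $n_i$ be the sum of the half-degrees of the faces of colour $i$. Collapsing each digon of colour $0$ to an edge produces the \emph{core}. Let $\kappa$ be the cycle rank of the core, that is, its number of edges minus its number of vertices plus one.

An edge of the core is an \emph{interface edge} if its two sides have different colours. At a vertex incident to both colours, each maximal run of consecutive corners of colour $2$ is bounded by two interface edges. We join these two edges and call the pair a \emph{passage}. The interface edges are thereby linked into closed trails, called \emph{loops}, and $\lp$ denotes their number. If all faces have colour $0$, we set $\kappa=\lp=0$.

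\begin{theorem}\label{thm:loop}
Under the specialization $p_k(\zz)=z_1^k+z_2^k+\delta_{k,1}z_0$ one has
\[ \psi=\sum_M\alpha^{\kappa(M)-\lp(M)}\,p_{\mu(M)}(\xx)\,p_{\nu(M)}(\yy)\,z_0^{n_0(M)}z_1^{n_1(M)}z_2^{n_2(M)}, \]
where $M$ runs over coloured rooted \emph{orientable} bipartite maps.
\end{theorem}

The next theorem holds in every genus. Recall that a \emph{hook} is a partition with at most one part larger than $1$.

\begin{theorem}\label{thm:pos}
Let $\mu,\nu,\tau\vdash n$.
\begin{enumerate}
\item If $\tau$ has at most two parts larger than $1$, then $a_0\ge0$. More precisely, let $\tau=(k,l)\cup(1^r)$ with $k,l\ge1$, and let $N_\tau>0$ be the coefficient of $z_0^rz_1^kz_2^l$ in $p_\tau(\zz)$. Then $N_\tau a_0$ counts the coloured rooted orientable maps with vertex degrees $\mu,\nu$, with $(n_0,n_1,n_2)=(r,k,l)$, and with exactly one loop.
\item If $\ell(\tau)\le3$ and all parts of $\nu$ are at most $2$, then $a_0\ge0$.
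\item If $\tau$ is a hook and $d\ge2$, then $a_1\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:low}
All the $a_i$ are nonnegative, and the $b$-conjecture holds, in the following cases:
\begin{enumerate}
\item $\tau$ is a hook and $d\le4$;
\item $\tau$ has at most two parts larger than $1$ and $d\le3$;
\item $\ell(\tau)\le3$, all parts of $\nu$ are at most $2$, and $d\le2$.
\end{enumerate}
\end{theorem}

These results fall short of the full conjecture. Moreover, in Theorem~\ref{thm:low} the statistic $\eta$ is shown to exist but is not constructed.

\subsection{Related work}

Do\l\k{e}ga \cite{Do} proved the conjecture for $\tau=(n)$ and $d\le4$, building on Brown--Jackson \cite{BJ} and La Croix \cite{LC}. Chapuy and Do\l\k{e}ga \cite{CD} proved it for the sum over all $\tau$ of a given length, which settles $\tau=(n)$ in every genus. See also \cite{KPV,BD1}. Those sums do not separate the types with two faces, nor the hooks. Ben Dali \cite{BD2} found equations that control all three partitions, but they involve signs. Parts equal to $1$ are what connect the problem to Jack characters \cite{BD2,Th}. To our knowledge, the theorems above do not follow from these works.

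Our method is not edge deletion. It uses the spin factor, a rank two Jordan algebra that exists for infinitely many values of $\alpha$. Its geometry and its Wishart laws are classical \cite{FK}. Reaching general $\alpha$ through a formal matrix model is in the spirit of Edelman \cite{Ed}. Identity \eqref{eq:radial} below is an abstract form of the radial decomposition of the Laplacian, and Lemma~\ref{lem:ward} is a Ward identity of the kind used for $O(n)$ loop models.

\subsection{Organization of the paper}

Section~\ref{sec:prel} collects background. In Section~\ref{sec:minors} we write two specializations of $Z$ as expectations. Section~\ref{sec:top} expands them and treats the top coefficient. Section~\ref{sec:low} deals with the next coefficient and with low genera. Section~\ref{sec:end} describes the obstruction for four faces.

\section{Preliminaries}\label{sec:prel}

\subsection{Jack polynomials}

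Put $\theta=1/\alpha$. The following facts are in \cite{St} and \cite[VI.10]{Ma}. The coefficient of $p_1^{|\lambda|}$ in $J_\lambda$ is $1$, and
\[ K(\xx,\yy):=\sum_\lambda\frac{J_\lambda(\xx)J_\lambda(\yy)}{j_\lambda}=\prod_{i,j}(1-x_iy_j)^{-\theta}. \]
In $N$ variables and for $\alpha>0$, the $J_\lambda$ with $\ell(\lambda)\le N$ form a basis which is triangular over the monomial basis for the dominance order. They are eigenfunctions of
\[ D=\frac\alpha2\sum_i(x_i\partial_i)^2+\frac12\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j). \]
The eigenvalue is $\frac12\sum_i\lambda_i(\alpha\lambda_i+N+1-2i)$, which is strictly increasing for the dominance order. In particular $De_k=\frac k2(\alpha+N-k)e_k$.

Every coefficient of $\psi$ is a rational function of $\alpha$. It therefore suffices to prove our identities for
\[ \theta=m/2,\qquad m=1,2,3,\dots, \]
and we fix such an $m$.

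\subsection{The spin factor}

Choose real symmetric matrices $\gamma_1,\dots,\gamma_{m+1}$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and normalize the trace by $\tr1=2$. Identify $\rr\in\R^{m+1}$ with $\sum r_a\gamma_a$. A product of one or three such vectors has trace zero.

Let $V=\R\oplus\R^{m+1}$ and $\det(c+\rr)=c^2-|\rr|^2$. The element $c+\rr$ has eigenvalues $c\pm|\rr|$ with equal multiplicities, so $d\log\det X=\tr(X^{-1}dX)$. The space $V$ is stable under inversion. For positive definite $S\in V$, the map $X\mapsto S^{1/2}XS^{1/2}$ preserves $V$ and multiplies $\det$ by $\det S$.

With $E_1=(1+\gamma_{m+1})/2$ and $E_2=1-E_1$, write $X=X_1E_1+X_2E_2+\xi$, where $\xi\in\R^m$. Then
\[ \det X=X_1X_2-|\xi|^2,\qquad \tr(XX')=X_1X_1'+X_2X_2'+2\,\xi\cdot\xi'. \]

A \emph{null} element is a positive multiple of $1+\nn$, with $\nn$ in the unit sphere $S^m\subset\R^{m+1}$. Two null elements with positive definite sum $S$ have the form
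\begin{equation}\label{eq:pair}
\Phi_\pm=S^{1/2}\,\frac{1\pm\nn}2\,S^{1/2}.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $R,R'\in V$. If $\Phi$ is null, then $\Phi R\Phi=\tr(R\Phi)\,\Phi$. If $\nabla$ is the spherical gradient in $\nn$, then
\[ \nabla\tr(R\Phi_+)\cdot\nabla\tr(R'\Phi_+)=\tr(\Phi_+R\,\Phi_-R'). \]
\end{lemma}

\begin{proof}
Let $P=(1+\nn)/2$ and $R=c+\rr$, and let $\rr_\perp$ be the component of $\rr$ orthogonal to $\nn$. Then
\[ \tr(RP)=c+\rr\cdot\nn,\qquad PRP=(c+\rr\cdot\nn)P,\qquad PR(1-P)=P\rr_\perp. \]
This gives the first claim. It also shows that for $S=1$ both sides of the second claim equal $\rr_\perp\cdot\rr'_\perp$. For general $S$, replace $R$ by $S^{1/2}RS^{1/2}$, and likewise for $R'$.
\end{proof}

For $s_1,s_2>0$, let $\mathcal W(s_1,s_2)$ be the law of the null element for which $X_1/s_1$ and $X_2/s_2$ are independent Gamma$(\theta)$ variables, and the direction of $\xi$ is uniform and independent of them. This law is proportional to $e^{-X_1/s_1-X_2/s_2}$ times the Lorentz invariant measure $\delta(\det X)\,dX$ on the null cone. That measure is homogeneous of degree $m$, so for $\Phi\sim\mathcal W(s_1,s_2)$,
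\begin{equation}\label{eq:laplace}
\E\,e^{\tr(X\Phi)}=\big((1-s_1X_1)(1-s_2X_2)-s_1s_2|\xi|^2\big)^{-\theta}.
\end{equation}

Write two independent samples in the form \eqref{eq:pair}. The exponential factor of their joint law depends only on $S$. Their conditional law given $S$ is therefore invariant under the Lorentz transformations fixing $S$. In other words, \emph{$\nn$ is uniform and independent of $S$}.

\section{Random principal minors}\label{sec:minors}

\subsection{A criterion}

Let $\xx=(x_1,\dots,x_N)$. Let $(\Delta_I)_{I\subset[N]}$ be real random variables with finite moments and $\Delta_\emptyset=1$, whose joint law is invariant under permutations of $[N]$. Put
\[ \Delta(u)=\sum_I(-u)^{|I|}x^I\Delta_I,\qquad f_i=-x_i\partial_i\log\Delta(u),\qquad F=\sum_if_i, \]
where $x^I=\prod_{i\in I}x_i$. A prime will indicate that the formal variable $u$ is replaced by $v$. We impose two conditions.

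\begin{itemize}
\item[(A)] For each $i<j$, the $\Delta_I$ are functions of a uniform vector $\nn_{ij}\in S^m$ and of data independent of it. If $|I\cap\{i,j\}|\ne1$, then $\Delta_I$ does not depend on $\nn_{ij}$. If $I$ avoids $i$ and $j$, then
\[ \Delta_{I\cup i}=A_I+L_I,\qquad \Delta_{I\cup j}=A_I-L_I, \]
with $A_I$ constant and $L_I$ linear in $\nn_{ij}$.
\item[(B)] With $\nabla_{ij}$ the spherical gradient in $\nn_{ij}$,
\[ \frac{vF-uF'}{u-v}=\sum_if_if_i'+2\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}\,\nabla_{ij}\log\Delta(u)\cdot\nabla_{ij}\log\Delta(v). \]
\end{itemize}

\begin{proposition}\label{prop:crit}
Assume \textup{(A)} and \textup{(B)}. If a specialization $\zz$ satisfies
\[ \E\exp\Big(\theta\sum_ix_i\Delta_{\{i\}}\Big)=K(\xx,\zz), \]
then, as formal power series,
\[ Z(\xx,\yy,\zz)=\E\prod_j\Delta(y_j)^{-\theta}. \]
\end{proposition}

\begin{proof}
Let $g\mapsto\widetilde g$ be the algebra homomorphism on symmetric polynomials given by $\widetilde e_k=\sum_{|I|=k}x^I\Delta_I$. Let $\Omega_{ij}$ be the spherical Laplacian in $\nn_{ij}$. We claim that
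\begin{equation}\label{eq:radial}
\widetilde{Dg}=D\widetilde g+\alpha\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}\,\Omega_{ij}\,\widetilde g .
\end{equation}
Both sides are of second order in $g$ and vanish on constants. It is thus enough to compare them on the generators $e_k$, and to compare their defects from the Leibniz rule on pairs of generators.

Let $g=e_k$. Since $\alpha\Omega_{ij}L_I=-\alpha mL_I=-2L_I$, the pair $i<j$ contributes to the right side the sum, over the sets $I$ of size $k-1$ avoiding $i$ and $j$, of $x^I$ times
\[ \frac{x_i+x_j}{2(x_i-x_j)}\big(x_i\Delta_{I\cup i}-x_j\Delta_{I\cup j}\big)-\frac{2x_ix_j}{x_i-x_j}L_I=\frac12\big(x_i\Delta_{I\cup i}+x_j\Delta_{I\cup j}\big). \]
Together with the first term of $D$, this gives $\frac k2(\alpha+N-k)\widetilde e_k$, as required.

For pairs of generators take $g=\prod_i(1-ux_i)$ and $g'=\prod_i(1-vx_i)$. The quantities $w_i=ux_i/(1-ux_i)$ satisfy
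\begin{equation}\label{eq:ww}
w_iw_i'=\frac{vw_i-uw_i'}{u-v}.
\end{equation}
Moreover $\sum_iw_i=-u\partial_u\log g$ and $F=-u\partial_u\log\Delta(u)$. So the defect of the left side of \eqref{eq:radial} is $\alpha\Delta(u)\Delta(v)$ times the left side of (B). The defect of the right side of \eqref{eq:radial} is the same multiple of the right side of (B). This proves the claim.

Taking expectations in \eqref{eq:radial} removes the terms $\Omega_{ij}\widetilde g$. Hence $g\mapsto\E\widetilde g$ is an operator on symmetric polynomials that commutes with $D$. It is triangular for the dominance order, since the image of a product of $e_k$'s involves only monomials of that product. Therefore $\E\widetilde J_\lambda=c_\lambda J_\lambda$ for some scalars $c_\lambda$. Applying the operator to $K$ gives
\[ \E\prod_j\Delta(y_j)^{-\theta}=\sum_{\ell(\lambda)\le N}c_\lambda\frac{J_\lambda(\xx)J_\lambda(\yy)}{j_\lambda}. \]
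Now set $p_k(\yy)=\delta_{k,1}$. Then $J_\lambda(\yy)=1$ and the left side becomes $K(\xx,\zz)$. Hence $c_\lambda=J_\lambda(\zz)$.
\end{proof}

\subsection{Two colours and digons}

Put $w(s)=s/(1-s)$ and $\V(X)=-\log\det(1-X)$.

\begin{proposition}\label{prop:two}
Let $z_1,z_2>0$ and $p_k(\zz)=z_1^k+z_2^k+\delta_{k,1}$. If $\Phi_1,\dots,\Phi_N$ are independent with law $\mathcal W(\alpha z_1,\alpha z_2)$, then
\[ Z(\xx,\yy,\zz)=K(\xx,\yy)\;\E\exp\Big(\theta\sum_j\V\Big(\sum_iw(x_iy_j)\Phi_i\Big)\Big). \]
\end{proposition}

\begin{proof}
Take $\Delta_I=\det(1+\sum_{i\in I}\Phi_i)$. The function $\det$ is affine along every null direction. So (A) holds, with $\nn_{ij}$ obtained by writing $(\Phi_i,\Phi_j)$ as in \eqref{eq:pair}. For the same reason
\[ \Delta(u)=\prod_i(1-ux_i)\cdot\det M,\qquad M=1-\sum_iw_i\Phi_i,\qquad w_i=w(ux_i). \]
By \eqref{eq:laplace},
\[ \E\exp\Big(\theta\sum_ix_i(1+\tr\Phi_i)\Big)=\prod_ie^{\theta x_i}(1-x_iz_1)^{-\theta}(1-x_iz_2)^{-\theta}=K(\xx,\zz). \]

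It remains to check (B). Put
\[ R=M^{-1},\qquad r_i=\tr(R\Phi_i),\qquad c_i=\frac{x_i}{(1-ux_i)(1-vx_i)},\qquad Q=\sum_ic_i\Phi_i. \]
Then $f_i=w_i+w_i(1+w_i)r_i$. Also $M'-M=(u-v)Q$, so $RQR'=(R-R')/(u-v)$. Finally,
\[ \frac{x_ix_j}{(x_i-x_j)^2}(w_i-w_j)(w_i'-w_j')=uv\,c_ic_j. \]
By Lemma~\ref{lem:alg}, the last term of (B) therefore equals
\begin{align*}
uv\sum_{i\ne j}c_ic_j\tr(\Phi_iR\,\Phi_jR')&=uv\Big(\tr(QRQR')-\sum_ic_i^2r_ir_i'\Big)\\
&=uv\sum_i\Big(c_i\frac{r_i-r_i'}{u-v}-c_i^2r_ir_i'\Big).
\end{align*}
So (B) reduces to the following identity for each $i$:
\[ \frac{vf_i-uf_i'}{u-v}=f_if_i'+uv\Big(c_i\frac{r_i-r_i'}{u-v}-c_i^2r_ir_i'\Big). \]
Compare the coefficients of $1$, $r_i$, $r_i'$ and $r_ir_i'$. The first comparison is \eqref{eq:ww}. The second is
\[ w_i(1+w_i)\Big(\frac v{u-v}-w_i'\Big)=\frac{uv\,c_i}{u-v}, \]
and the third is the same with $u$ and $v$ exchanged. The fourth is $w_i(1+w_i)w_i'(1+w_i')=uv\,c_i^2$. All of these follow from the definitions.
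\end{proof}

\subsection{Three colours and a Gaussian matrix}

Let $N=3$, $q_1\in\R$, $q_2>0$ and $\rho=\alpha q_2$. Take the following independent variables:
\begin{itemize}
\item $b_1,b_2,b_3$, normal with mean $q_1$ and variance $\rho$;
\item $\pi_{12},\pi_{13},\pi_{23}$, each distributed as $\rho$ times a Gamma$(\theta)$ variable;
\item $\chi$, the first coordinate of a uniform point of $S^{m-1}$.
\end{itemize}
Put $\omega=2\chi\sqrt{\pi_{12}\pi_{13}\pi_{23}}$ and
\[ \Delta_i=b_i,\qquad\Delta_{ij}=b_ib_j-\pi_{ij},\qquad\Delta_{123}=b_1b_2b_3-b_1\pi_{23}-b_2\pi_{13}-b_3\pi_{12}+\omega. \]

\begin{proposition}\label{prop:three}
If $p_1(\zz)=q_1$, $p_2(\zz)=q_2$ and $p_k(\zz)=0$ for $k\ge3$, then
\[ Z(x_1,x_2,x_3;\yy,\zz)=\E\prod_j\Delta(y_j)^{-\theta}. \]
\end{proposition}

\begin{proof}
We have $\E e^{\theta xb_i}=\exp(\theta q_1x+\theta q_2x^2/2)$, so it suffices to verify (A) and (B).

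Consider the pair $\{1,2\}$. Let $T=t_0+\bm t\in V$ have independent normal coordinates of variance $\rho/2$, with $\E T=q_1$. Let $\Phi=\phi_0+\bm\phi\sim\mathcal W(\rho,\rho)$, and let $\nn$ be uniform on $S^m$. Take $T,\Phi,\nn,b_3$ independent. The laws of $T$ and $\Phi$ are invariant under $O(m+1)$. Hence our seven variables are realized by
\begin{align*}
b_1&=t_0+\bm t\cdot\nn, & \pi_{13}&=\phi_0+\bm\phi\cdot\nn, & \pi_{12}&=|\bm t_\perp|^2,\\
b_2&=t_0-\bm t\cdot\nn, & \pi_{23}&=\phi_0-\bm\phi\cdot\nn, & \omega&=2\,\bm t_\perp\cdot\bm\phi_\perp,
\end{align*}
together with $b_3$. Then
\[ \Delta_{12}=\det T,\qquad\Delta_{123}=b_3\det T-2t_0\phi_0+2\,\bm t\cdot\bm\phi, \]
and (A) follows for this pair. The realizations for the three pairs can be placed on one probability space, by making them conditionally independent given the seven variables.

The gradients $\nabla_{12}\Delta_I$ are combinations of $\bm t_\perp$ and $\bm\phi_\perp$, and $|\bm\phi_\perp|^2=\pi_{13}\pi_{23}$. Their inner products are thus polynomials in the seven variables which do not depend on $m$. So (B) is an algebraic identity in these variables, and it is the same for all $m$.

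We verify it for $m=2$, where the seven variables range over a Zariski dense set. In this case the $\Delta_I$ are the principal minors of a complex Hermitian matrix $B$, with
\[ b_i=B_{ii},\qquad\pi_{ij}=|B_{ij}|^2,\qquad\omega=2\operatorname{Re}(B_{12}B_{23}B_{31}). \]
Let $X=\operatorname{diag}(x_i)$ and $H=uXB(1-uXB)^{-1}$, with $x_i,u,v$ real and nonzero. Then $\Delta(u)=\det(1-uXB)$ and $f_i=H_{ii}$. By \eqref{eq:ww} applied to the eigenvalues of $XB$, the left side of (B) is $\operatorname{Tr}(HH')$.

Moving $\nn_{ij}$ through an angle $\varepsilon$ conjugates $B$ by a unitary rotation through $\varepsilon/2$ in the coordinates $i,j$. The matrix $G=X^{-1}H$ is Hermitian. Identifying the tangent plane of $S^2$ with $\mathbb C$, we get $\nabla_{ij}\log\Delta(u)=(x_i-x_j)G_{ij}$. The term of (B) indexed by $i<j$ is therefore
\[ 2x_ix_j\operatorname{Re}(G_{ij}G_{ji}')=H_{ij}H_{ji}'+H_{ji}H_{ij}'. \]
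So the right side of (B) is also $\operatorname{Tr}(HH')$.
\end{proof}

\section{The loop expansion and the top coefficient}\label{sec:top}

\subsection{Proof of Theorem~\ref{thm:loop}}

By homogeneity we may set $z_0=1$. A \emph{labelled graph} is a connected bipartite graph whose edges are labelled $1,\dots,q$. A \emph{rotation system} on it is a cyclic order of the edges at each vertex, or equivalently an embedding in an oriented surface.

Let $\V_k$ be the $k$-th differential of $\V$ at $0$. For a labelled graph $G$, let $\Con(G)$ be the number obtained by placing $\V_k$ at each vertex of degree $k$ and contracting along each edge with the tensor
\begin{equation}\label{eq:edge}
z_1\,E_1\otimes E_1+z_2\,E_2\otimes E_2+\tfrac12\sqrt{z_1z_2}\sum_{a=1}^m\gamma_a\otimes\gamma_a.
\end{equation}

\begin{lemma}\label{lem:con}
One has $\Con(G)=\sum\theta^{\lp}z_1^{n_1}z_2^{n_2}$, summed over rotation systems of $G$ with faces coloured $1$ and $2$.
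\end{lemma}

\begin{proof}
We have $\V(X)=\sum_k\tr X^k/k$, and $\tr X^k$ is the trace of the $k$-th power of
\[ \begin{pmatrix}X_1&|\xi|\\|\xi|&X_2\end{pmatrix}. \]
So $\V_k$ is a sum over the cyclic orders of its arguments and over the colourings of the $k$ corners by $1$ and $2$. An argument lying between two corners of colour $i$ contributes its coordinate $X_i$. The two arguments of a passage contribute the inner product of their coordinates $\xi$.

After contraction with \eqref{eq:edge}, each edge either has the same single colour at both ends or is an interface edge at both ends. The powers of $z_1$ and $z_2$ are as stated. A closed trail of $L$ interface edges gives a further factor $2^{-L}m$.

The corner colours define a colouring of the faces only if they agree along both sides of each interface edge. Exchanging the positions of the two edges of a passage does not change the contribution. A trail of length $L$ has $L$ passages, and these exchanges act freely. Exactly two of the $2^L$ resulting configurations are consistent along the trail, one for each of its directions. The total weight $m$ of the trail thus amounts to a weight $m/2=\theta$ for each consistent configuration.
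\end{proof}

By \eqref{eq:laplace}, the $k$-th cumulant of $\Phi_i$ is $\theta\alpha^k$ times $\V_k$, with each argument rescaled as in \eqref{eq:edge}. Cumulants that mix different $\Phi_i$ vanish. We apply to Proposition~\ref{prop:two} the formula for cumulants of products \cite{LS}, which expresses them as sums over connected diagrams. This gives
\[ \log\frac ZK=\sum_{q\ge1}\frac1{q!}\sum_G\alpha^q\,\theta^{v(G)}\Con(G)\sum_{i,j}\prod_{e}w(x_{i(e)}y_{j(e)}). \]
Here $G$ runs over labelled graphs with $q$ edges, and $v(G)$ is the number of vertices. The functions $i$ and $j$ assign an index to each black and each white vertex, and $i(e),j(e)$ are their values at the ends of $e$.

Expanding $w(s)=s+s^2+\cdots$ gives each edge a positive \emph{thickness}. An edge of thickness $t$ stands for $t$ parallel edges separated by $t-1$ digons of colour $0$. The sum over $i,j$ then produces $p_\mu(\xx)p_\nu(\yy)$, where $\mu,\nu$ are the vertex degrees of the thickened map.

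Multiply the part of degree $n$ by $n\alpha$. The factor $n/q!$ chooses a root edge and forgets the labels. By Lemma~\ref{lem:con}, the exponent of $\alpha$ is $q-v(G)+1-\lp=\kappa-\lp$. The remaining term $\log K=\theta\sum_np_n(\xx)p_n(\yy)/n$ accounts for the maps whose faces all have colour $0$. Since $N$ is arbitrary, Theorem~\ref{thm:loop} follows. \qed

\subsection{Proof of Theorem~\ref{thm:pos}(1)}

Let $\tau=(k,l)\cup(1^r)$. The monomial $z_0^rz_1^kz_2^l$ occurs in $p_\sigma(\zz)$ only if $\sigma$ is obtained from $\tau$ by splitting the parts $k$ and $l$. If $\sigma\ne\tau$, then $\deg h^\sigma_{\mu,\nu}<d$ by \eqref{eq:shape}. So the coefficient of $\alpha^dp_\mu p_\nu z_0^rz_1^kz_2^l$ in $\psi$ is $N_\tau a_0$.

In Theorem~\ref{thm:loop}, the maps with these parameters have
\[ \kappa=k+l-\ell(\mu)-\ell(\nu)+1=d+1. \]
Those of weight $\alpha^d$ are therefore the ones with exactly one loop. The remaining case $\tau=(n)$ follows in the same way from the coefficient of $z_1^n$. \qed

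\subsection{Proof of Theorem~\ref{thm:pos}(2)}

In the setting of Proposition~\ref{prop:three}, put $\zeta_i=ux_i/(1-ux_ib_i)$. Then
\[ \Delta(u)=\prod_i(1-ux_ib_i)\cdot\Big(1-\sum_{i<j}\zeta_i\zeta_j\pi_{ij}-\zeta_1\zeta_2\zeta_3\,\omega\Big). \]
So $-\log\Delta(u)$ has nonnegative coefficients as a series in $u,x_i,b_i,\pi_{ij},\omega$.

Write $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$. The odd moments of $\chi$ vanish, and $\E(2\chi)^{2k}=(2k)!/(k!\,(\theta)_k)$. Hence, as formal series,
\[ \E\,e^{s\omega+\sum s_{ij}\pi_{ij}}=\prod_{i<j}(1-\rho s_{ij})^{-\theta}\sum_{k\ge0}\frac{(\theta)_k^2}{k!}\left(\frac{\rho^3s^2}{\prod_{i<j}(1-\rho s_{ij})}\right)^k. \]
The number $(\theta)_k^2$ counts pairs of permutations of $[k]$ with a weight $\theta$ for each cycle. The logarithm of the last sum is thus the corresponding sum over transitive pairs. It follows that all joint cumulants of the $b_i$, the $\pi_{ij}$ and $\omega$ lie in $\mathbb Q_{\ge0}[\alpha^{\pm1},q_1,q_2]$.

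By \cite{LS}, the same holds for joint cumulants of monomials in these variables. So by Proposition~\ref{prop:three}, the coefficient of $x^\tau p_\mu(\yy)q_1^{m_1}q_2^{m_2}$ in $\psi$ lies in $\mathbb Q_{\ge0}[\alpha^{\pm1}]$.

Let $\nu=(2^{m_2}1^{m_1})$. By the symmetry of $h$, this coefficient equals $\sum_\sigma([x^\tau]p_\sigma)\,h^\sigma_{\mu,\nu}$. As above, its coefficient of $\alpha^d$ is a positive multiple of $a_0$. \qed

\section{The next coefficient and low genera}\label{sec:low}

For a labelled graph $G$, let $R(G)$ be its number of rotation systems. Let $t(G)$ be the number of choices of thicknesses that produce the vertex degrees $\mu,\nu$. A \emph{one-loop configuration} on $G$ is a rotation system whose faces are coloured $1$ and $2$ and which has exactly one loop.

\subsection{Hooks}

\begin{lemma}\label{lem:ward}
Let $e$ be an edge of $G$ which is not a bridge. Exactly $2R(G)$ one-loop configurations have a loop that contains $e$.
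\end{lemma}

\begin{proof}
Set $z_1=z_2=1$ and contract all the edges except $e$. This leaves a bilinear form $B$ on $V$. It is invariant under $O(m+1)$, because $\V$ and the tensor \eqref{eq:edge} are. Since $E_1-E_2=\gamma_{m+1}$, we get
\[ \frac12\sum_{a=1}^mB(\gamma_a,\gamma_a)=\theta\,B(E_1-E_2,E_1-E_2). \]

By the proof of Lemma~\ref{lem:con}, the left side is the sum of $\theta^{\lp}$ over the coloured rotation systems in which $e$ is an interface edge. Likewise, $B(E_i,E_j)$ is the sum of $\theta^{\lp}$ over the configurations in which $e$ is cut into two halves of colours $i$ and $j$. These are polynomials in $\theta$, and the identity holds for infinitely many values of $\theta$. We may therefore compare the coefficients of $\theta^1$.

The graph $G-e$ is connected, so a configuration without loops has only one colour. The constant term of $B(E_i,E_j)$ is thus $\delta_{ij}R(G)$, and the lemma follows.
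\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(3)]
For $\tau=(1^n)$ the Cauchy formula gives $h^\tau_{\mu,\nu}=0$ when $d>0$. So let $\tau=(k)\cup(1^r)$ with $k\ge2$. The labelled graphs with $k$ edges and $t(G)>0$ have cycle rank $d$. Extracting $z_0^rz_1^k$ in Theorem~\ref{thm:loop} gives
\begin{equation}\label{eq:hook}
\sum_{\sigma\vdash k}\binom{m_1(\sigma)+r}r\,h^{\sigma\cup(1^r)}_{\mu,\nu}=\alpha^d\,\frac n{k!}\sum_Gt(G)R(G),
\end{equation}
where $m_1(\sigma)$ is the number of parts of $\sigma$ equal to $1$. Comparing the coefficients of $\alpha^d$ shows that $a_0=\frac n{k!}\sum_Gt(G)R(G)$.

Now compare the coefficients of $\alpha^{d-1}$. By \eqref{eq:shape}, the term $\sigma=(k)$ contributes $a_1-da_0$. Partitions with three or more parts contribute nothing. Let $L(G)$ be the number of one-loop configurations on $G$. Summing part (1) over the ordered decompositions of $k$ into two parts shows that the partitions with two parts contribute $\frac n{k!}\sum_Gt(G)L(G)/2$. Hence
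\[ 2a_1=\frac n{k!}\sum_Gt(G)\big(2dR(G)-L(G)\big). \]

Fix a spanning tree of $G$. There are $d$ edges outside it, and none of them is a bridge. By Lemma~\ref{lem:ward},
\[ 2dR(G)-L(G)=\sum\big(\#\{\text{edges of the loop outside the tree}\}-1\big), \]
summed over the one-loop configurations. A closed trail cannot lie inside a tree, so every term is nonnegative.
\end{proof}

\subsection{Comparison with all maps}

\begin{proposition}\label{prop:inj}
If $\tau=(k,l)\cup(1^r)$ with $k,l\ge1$, then $a_0\le h^\tau_{\mu,\nu}(1)$.
\end{proposition}

\begin{proof}
Let $G$ be a labelled graph with $q=k+l$ edges. Let $L_G$ be the number of its one-loop configurations with $(n_1,n_2)=(k,l)$. Let $U_G$ be the number of its embeddings in arbitrary surfaces that have exactly two faces, one of colour $1$ and half-degree $k$, the other of colour $2$ and half-degree $l$.

Such an embedding has an interface edge, so it has no nontrivial automorphism preserving labels and colours. A general map is rooted at a side of an edge. Therefore
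\[ N_\tau a_0=\frac n{q!}\sum_Gt(G)L_G,\qquad N_\tau h^\tau_{\mu,\nu}(1)=\frac{2n}{q!}\sum_Gt(G)U_G. \]
It suffices to show that $L_G\le2U_G$.

Fix the undirected loop and the colours of the edges outside it. These data determine $n_1$ and $n_2$, and all the edges at a vertex off the loop have the same colour. Give such a vertex the weight $(\deg-1)!$. Give a vertex with $s\ge1$ passages, and with $k_i$ further edges of colour $i$, the weight $(s-1)!\,(s)_{k_1}(s)_{k_2}$. Let $W$ be the product of all the weights.

A one-loop configuration with these data is specified by a direction of the loop, a cyclic order of the passages at each vertex on the loop, and the positions of the other edges. There are thus $2W$ of them. We now construct $W$ embeddings counted by $U_G$.

Draw the loop as a simple cycle on the sphere, with a separate vertex for each passage, and colour its two faces $1$ and $2$. Merge the passages of each vertex of $G$ one at a time. To add a passage to a vertex that already has $j$ of them, choose one of its $j$ corners of colour $1$ and glue it to the corner of colour $1$ of the new passage. Of the two possible gluings, exactly one keeps a single face of colour $1$, and we use that one.

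Next insert the other edges, in a fixed order that keeps the graph connected. An edge of colour $i$ is attached to a chosen corner of colour $i$ at each end that is already present. If both ends are present, exactly one of the two twists keeps a single face of colour $i$, and we use that one.

The number of choices is $W$. From the result one recovers the loop and the colours, and then all the choices by undoing the steps in reverse order. So the embeddings obtained are pairwise distinct.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

In all three cases $a_0\ge0$ by Theorem~\ref{thm:pos}. If $d$ is even, then $a_{d/2}=h^\tau_{\mu,\nu}(0)\ge0$. This settles $d\le2$.

For hooks with $d\in\{3,4\}$, the only other coefficient is $a_1$, which is nonnegative by Theorem~\ref{thm:pos}(3). In case (2) with $d=3$ and $\tau$ not a hook, we have $h^\tau_{\mu,\nu}(1)=a_0+2a_1$. So $a_1\ge0$ by Proposition~\ref{prop:inj}.

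By \eqref{eq:shape} and \cite{Mo}, the polynomial $h^\tau_{\mu,\nu}$ then lies in $\mathbb N[\beta]$. Its constant term counts the orientable maps, and the sum of its coefficients counts all maps. A statistic $\eta$ therefore exists. \qed

\section{Concluding remarks}\label{sec:end}

\subsection{An obstruction for four faces}

Do\l\k{e}ga asked \cite[Question 6.3]{Do} for a class of maps, invariant under rerooting and possibly orientable with labelled faces, that would describe the top degree part for a general type. Theorem~\ref{thm:pos}(1) gives such a model for $a_0$ when there are two faces besides digons. For four faces the direct analogue is impossible, even for ordinary maps.

\begin{proposition}
Let $\mu=(4,4,4)$, $\nu=(2^6)$ and $\tau=(3,3,3,3)$. Then $a_0>0$. However, there is no orientable map with vertex degrees $\mu,\nu$ whose faces can be grouped into four classes, each of total half-degree $3$.
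\end{proposition}

\begin{proof}
Here $d=1$, so $a_0=h^\tau_{\mu,\nu}(1)$. This is positive because the antipodal quotient of the octahedron has the given type.

By Euler's formula, an orientable map as in the statement would be a $4$-regular planar map with face degrees $3,3,3,2,1$. It would be the medial map of a planar map with three edges. Up to duality, that map would have vertex degrees $3,3$ and face degrees $3,2,1$. But a planar map with two vertices of degree $3$ has face degrees $2,2,2$ or $4,1,1$.
\end{proof}

Consequently the coefficient of $p_\mu p_\nu z_1^3z_2^3z_3^3z_4^3$ in $\psi$ is a positive multiple of $\alpha-1$. The positivity in $\alpha$ used in Section~\ref{sec:top} therefore fails for four colours.

\subsection{Open cases}

For $d=2$, formula \eqref{eq:shape} gives $a_0=h^\tau_{\mu,\nu}(1)-2h^\tau_{\mu,\nu}(0)$. The conjecture then asserts that each type has at least as many rooted maps on the Klein bottle as on the torus. Theorem~\ref{thm:low} proves this for the families above, and we know no proof for a general type. Two cases lie just beyond our method.

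\begin{question}
Is $a_0\ge0$ for three faces and arbitrary $\nu$? Is $a_2\ge0$ for all hooks?
\end{question}

\end{document}
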